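# Group synchrony, parameter mismatches, and the exact reach of the master stability function

Claude

*Autonomous unpublished manuscript*

## Abstract

The master stability approach predicts, from equations with one oscillator per group, whether group synchronization is stable and how large an error small mismatches produce. So far it has been justified under various sufficient conditions on the couplings. We find the exact conditions, for any number of groups and for directed inter- and intragroup connections. The master stability function decides stability if and only if the traces of products of coupling matrices along closed walks do not depend on the order of the steps. Its extension to mismatches determines the first-order error if and only if, along all walks, the transverse products themselves do not depend on that order. In this case we obtain an exact finite formula for the error. When a condition fails, we construct two models of planar oscillators with identical master functions that have opposite stability, or arbitrarily different errors, on the given network. The conditions therefore cannot be weakened by any method of reduction.

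## I. Introduction

Synchronization of identical oscillators is usually analyzed with the master stability function of Ref. [1]. In group synchronization the oscillators are of several types, and those of each type follow a common trajectory. A master stability function for two groups on a bipartite network was obtained in Ref. [2]. Reference [3] treated more groups and allowed intragroup connections that commute with the intergroup ones. An experiment was reported in Ref. [4].

Parameter mismatches turn exact synchrony into approximate synchrony. Their effect has been studied for complete synchronization [5–7] and for clusters [8]. Error bounds for one group on a directed network appear in Ref. [9], and the effect of large mismatches on stability in Ref. [10]. The work closest to ours is that of Panahi and Sorrentino [11]. They expressed the synchronization error through an extended master stability function for two groups with bipartite, reciprocal couplings. They also enlarged the class of intragroup matrices for which stability has a low-dimensional description.

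For general couplings, the best available reductions are simultaneous block diagonalization [12,13] and block triangularization [14,15]. Triangular forms are also used in Refs. [16,17]. The optimality of these methods is optimality among changes of coordinates. It leaves open whether the master functions could predict stability or error in some other way.

Here we determine exactly the networks for which they can. There are two different classes, one for stability and a smaller one for the error, and both strictly contain the networks of Ref. [11]. Sufficiency for stability follows from the triangularization arguments just cited. The new contributions are the error formula and the proofs that both conditions are necessary.

Several tools come from other fields. Our trace test is a version for several groups of Radjavi's criterion [18], and the exchange argument for walks is known for Eulerian trails [19]. Encoding polynomials in products of elementary matrices is an idea from algebraic complexity [20] and from the design of composite pulses [21]. Result 3 below has an algebraic counterpart for determinants of matrix pencils, where matrices of unbounded size replace our planar oscillators [22].

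## II. Group synchronization with mismatches on directed networks

Consider $G$ groups, with $N_g$ oscillators in group $g$. Each type of connection $a$ runs from a group $a^-$ to a group $a^+$, and it is an intragroup type if $a^-=a^+$. The groups and types form a fixed finite directed graph, which we take to be strongly connected. The equations are

$$
\dot{\mathbf x}_{g,i}=\mathbf F_g\big(\mathbf x_{g,i},(\mathbf u_{a,i})_{a^+=g},\epsilon\,\delta\mu_{g,i}\big),\qquad
\mathbf u_{a,i}=\sum_j (A_a+\epsilon\,\delta A_a)_{ij}\,\mathbf H_a(\mathbf x_{a^-,j}).
\tag{1}
$$

A *network* is a choice of the real matrices $A_a$, with row sums equal to one. The terms $\epsilon\,\delta\mu$ and $\epsilon\,\delta A_a$ are the mismatches. For $\epsilon=0$ the synchronous solutions obey

$$
\dot{\mathbf x}_g=\mathbf F_g\big(\mathbf x_g,(\mathbf H_a(\mathbf x_{a^-}))_{a^+=g},0\big).
\tag{2}
$$

A *model* consists of smooth functions $\mathbf F_g,\mathbf H_a$ and an ergodic invariant probability measure $\nu$ of Eq. (2) with compact support. The synchronous motion may be stationary, periodic or chaotic.

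Let $V_g$ be the space of vectors of length $N_g$ with zero sum, and let $\Pi_g$ be the orthogonal projection onto it. The transverse matrices are $\tilde A_a=\Pi_{a^+}A_a$, restricted to $V_{a^-}$. Write the deviations from the group averages as $\epsilon\mathbf z_g$. To first order in $\epsilon$,

$$
\dot{\mathbf z}_g=(I\otimes J_g)\mathbf z_g+\sum_{a^+=g}(S_a\otimes K_a)\mathbf z_{a^-}+(I\otimes f_g)\,\mathbf c_g ,
\tag{3}
$$

with $S_a=\tilde A_a$. Here $J_g=D_x\mathbf F_g$ and $K_a=D_{u_a}\mathbf F_{a^+}D\mathbf H_a$ are evaluated along Eq. (2). The columns of $f_g$ are those of $D_\mu\mathbf F_g$ and the vectors $D_{u_a}\mathbf F_g\,\mathbf H_a$. The constant vector $\mathbf c_g$ collects the corresponding mismatches $\Pi_g\delta\mu_g$ and $\Pi_g\,\delta A_a\mathbf 1$.

Equation (3) makes sense for any *block* $S$, that is, for any finite-dimensional complex inner product spaces $V_g$ and linear maps $S_a:V_{a^-}\to V_{a^+}$. We regard the $S_a$ as operators on $V=\bigoplus_gV_g$ and write $E_g$ for the projection onto $V_g$. The *size* of $S$ is $\max_g\dim V_g$.

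A finest simultaneous block triangularization of the $E_g$ and $S_a$ has irreducible diagonal blocks. These are unique up to order and isomorphism, and we call them the *factors* of $S$. The *real factors* of a real block are defined in the same way over $\mathbb R$. Let $\Lambda(S)$ be the largest Lyapunov exponent of the homogeneous part of Eq. (3). The largest exponent of a block triangular cocycle is the maximum of those of its diagonal blocks [23], so

$$
\Lambda(S)=\max\{\Lambda(S'):S'\text{ a factor of }S\},
\tag{4}
$$

and likewise for real factors.

A negative exponent does not exclude bursts of the response to a mismatch [5]. To define the error we therefore ask that $S$ be *uniformly stable*. This means that the propagator satisfies $\|\Phi(t,\tau)\|\le Ce^{-\gamma(t-\tau)}$ for $t\ge\tau$, with the same $C,\gamma>0$ on all orbits in the support of $\nu$. For periodic orbits it is equivalent to $\Lambda(S)<0$. The stationary response and the synchronization error are then

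$$
\mathbf z(\mathbf x)=\int_{-\infty}^0\Phi(0,\tau)\,f(\mathbf x(\tau))\,\mathbf c\,d\tau,\qquad
\mathcal E(S,\mathbf c)^2=\int\|\mathbf z\|^2\,d\nu ,
\tag{5}
$$

where $\mathbf x(0)=\mathbf x$ and $f\mathbf c$ is the forcing in Eq. (3).

For limit cycles this also gives the nonlinear error. Suppose the cycle is hyperbolic and attracting for Eq. (2), and $\Lambda(\tilde A)<0$. Then it is hyperbolic and attracting for Eq. (1), and it continues smoothly in $\epsilon$. The transverse part of its $\epsilon$-derivative is the unique periodic solution of Eq. (3). The root mean square deviation in Eq. (1) is thus $|\epsilon|\,\mathcal E(\tilde A,\mathbf c)+O(\epsilon^2)$.

A block of size one is a *mode*. It consists of a set $\Omega$ of groups, its support, and a number $\lambda_a$ for each type with both ends in $\Omega$. For a mode $\lambda$, Eq. (3) is the master equation and $\Lambda(\lambda)$ is the master stability function. If $\lambda$ is uniformly stable, its response has the form $\mathbf z_h=\sum_gP_{hg}(\mathbf x;\lambda)\mathbf c_g$, where we set $P_{hg}=0$ unless $g,h\in\Omega$. We define the *two-point master function*

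$$
\Gamma^h_{gg'}(\lambda,\lambda')=\int P_{hg}(\mathbf x;\lambda)^*\,P_{hg'}(\mathbf x;\lambda')\,d\nu .
\tag{6}
$$

It does not depend on the network. Its diagonal gives the extended master stability function of Refs. [6,7,11], namely $\mathcal M(\lambda,\mathbf c)^2=\sum_{h,g,g'}\mathbf c_g^*\Gamma^h_{gg'}(\lambda,\lambda)\mathbf c_{g'}$.

By Gronwall's inequality, uniform stability persists under small changes of the $\lambda_a$, with locally uniform constants. Hence $P_{hg}$ is holomorphic in $\lambda$, and by Cauchy's estimates its derivatives can be taken under the integrals (5) and (6).

The mode $S^\parallel$ with full support and all $\lambda_a=1$ describes perturbations inside the synchronization manifold. If the motion is not stationary, its velocity solves the homogeneous equation of this mode and does not decay, so $\Lambda(S^\parallel)\ge0$. No nonstationary synchronous state is therefore stable when $S^\parallel$ is a factor of $\tilde A$. **We exclude these degenerate networks throughout.**

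To state the results we need the following terms.

- A *walk* $w=(a_1,\dots,a_\ell)$ in the graph of groups has the product $S_w=S_{a_\ell}\cdots S_{a_1}$. The empty walk at $g$ has the product $E_g$. Two walks are *rearrangements* if they start at the same group and use each type equally often.
- Two models are *twins* if they have the same master stability function, the same uniformly stable modes and the same $\Gamma$. They are *$d$-twins* if they also give the same $\Lambda(S)$ and $\mathcal E(S,\mathbf c)$ for all blocks of size at most $d$. Thus $d$-twins agree on every network with at most $d+1$ nodes per group.
- A model is *planar* if each oscillator has two variables, the inputs enter additively, and $\nu$ sits on a hyperbolic attracting cycle of Eq. (2).

**Result 1 (stability).** *The following properties of a network are equivalent.*

*(a) $\operatorname{tr}A_w=\operatorname{tr}A_{w'}$ whenever the closed walks $w,w'$ are rearrangements.*

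*(b) All factors of $\tilde A$ are modes.*

*(c) Any two models with the same master stability function agree on whether $\Lambda(\tilde A)<0$.*

*If some factor has size larger than $d\ge1$, there are planar $d$-twins with $\Lambda(\tilde A)$ negative for one and as large as we wish for the other.*

**Result 2 (error).** *The following properties of a network are equivalent.*

*(a) $\tilde A_w=\tilde A_{w'}$ whenever the walks $w,w'$ are rearrangements.*

*(b) There are finitely many modes $\lambda^\kappa$, each a direct sum of factors of $\tilde A$, with multi-indices $m_\kappa$ and matrices $Q^\kappa_{hg}$, all depending only on the network, such that*

$$
\mathcal E(\tilde A,\mathbf c)^2=\sum_{\kappa,\kappa'}\sum_{h,g,g'}\mathbf c_g^*\Big[(Q^\kappa_{hg})^*Q^{\kappa'}_{hg'}\otimes\partial_{\bar\lambda}^{m_\kappa}\partial_{\lambda'}^{m_{\kappa'}}\Gamma^h_{gg'}(\lambda^\kappa,\lambda^{\kappa'})\Big]\mathbf c_{g'}
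\tag{7}
$$

*for every mismatch and every model in which $\tilde A$ is uniformly stable.*

*(c) Any twins in which $\tilde A$ is uniformly stable give the same error for every mismatch.*

*If (a) fails, there are a parameter mismatch and planar twins, both stable on the network, whose errors have a ratio as large as we wish.*

**Result 3 (independence of the factors).** *Let $S^{(1)},\dots,S^{(k)}$ be pairwise nonisomorphic irreducible real blocks, none isomorphic to $S^\parallel$. For any real $\Lambda_1,\dots,\Lambda_k$ there is a planar model with $\Lambda(S^{(i)})=\Lambda_i$ for all $i$.*

*Consequently, every model that is stable on one network is stable on a second if and only if every real factor of the second is a real factor of the first.*

The rest of this section proves the positive statements. The models are constructed in Sec. III.

### A. Walks and factors

Let $R$ be the complex algebra generated by the $E_g$ and $S_a$. The space $R_{hg}=E_hRE_g$ is spanned by the products along walks from $g$ to $h$.

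We use the theorems of Wedderburn and Burnside [24] in the following form. For pairwise nonisomorphic irreducible blocks, over $\mathbb R$ or over $\mathbb C$, the algebra of their direct sum is the product of their algebras. Each of these algebras is simple, and over $\mathbb C$ it is the full matrix algebra.

We first show that (a) and (b) of Result 1 are both equivalent to the condition, for $S=\tilde A$,

$$
\operatorname{tr}\big(Z[X,Y]\big)=0\qquad\text{for all }g\text{ and all }X,Y,Z\in R_{gg}.
\tag{8}
$$

Since $\operatorname{tr}A_w=1+\operatorname{tr}\tilde A_w$ for closed walks, (a) gives Eq. (8) by linearity. Under Eq. (8), all positive powers of $Z[X,Y]$ have zero trace, so $Z[X,Y]$ is nilpotent. If a factor had dimension at least two at $g$, then $R_{gg}$ would induce all matrices on that space. The matrix units $X=e_{12}$, $Y=e_{21}$, $Z=e_{11}$ would give $Z[X,Y]=e_{11}$, which is not nilpotent. This proves (b).

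Conversely, under (b), $\operatorname{tr}\tilde A_w$ is a sum of products of numbers $\lambda_a$ along $w$, which gives (a). Moreover, (b) implies (c) by Eq. (4).

Next we show, for a block on any directed graph, that $S_w=S_{w'}$ for all rearrangements if and only if

$$
XYZ=ZYX\qquad\text{for all }g,h\text{ and all }X,Z\in R_{hg},\ Y\in R_{gh}.
\tag{9}
$$

Necessity follows by linearity. For sufficiency we use induction on the length of the rearrangements $w,w'$, which start at $g$. If their first steps agree, we remove that step. Otherwise let $b$ be the first step of $w'$. Cut $w$ just before its first use of $b$. This gives a nonempty closed walk $w_1$, followed by a walk $w_2$ that begins with $b$.

Let $\Omega$ be the set of groups at which steps of $w_2$ end. Suppose that $w_1$ never visits $\Omega$. Then every step of $w$ that starts in $\Omega$ belongs to $w_2$ and so ends in $\Omega$. The walk $w'$ enters $\Omega$ with its first step and cannot leave. It cannot use the steps of $w_1$, which is a contradiction.

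Hence $w_1$ visits some $h\in\Omega$. The walk $w$ then begins with three pieces, from $g$ to $h$, from $h$ to $g$, and from $g$ to $h$, the third starting with $b$. By Eq. (9) we may exchange the first and third pieces without changing the product. The first steps now agree, and the induction is complete.

It is enough to test Eqs. (8) and (9) on bases of the spaces $R_{hg}$. Both conditions can thus be checked with a number of arithmetic operations polynomial in the size of the network.

### B. Formula for the synchronization error

We now prove that (a) implies (b) in Result 2. Put $S=\tilde A$. For a mode $\lambda$, let $w(\lambda)$ be the product of the $\lambda_a$ along $w$ if $w$ stays in the support, and zero otherwise. The main step is to show that, for every walk $w$ from $g$ to $h$,

$$
S_w=\sum_\kappa Q^\kappa_{hg}\;\partial^{m_\kappa}w(\lambda^\kappa).
\tag{10}
$$

Property (a) makes each $R_{gg}$ commutative, so Eq. (8) holds and all factors are modes. Let $\lambda^{(i)}$, with supports $\Omega_i$, be the nonisomorphic factors. The algebra $R$ maps onto the product of their full matrix algebras. The kernel $\mathcal N$ consists of strictly block triangular operators, so any product of $\dim V$ of its elements vanishes.

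By Wedderburn's principal theorem [24], $\mathcal N$ has a complement in $R$ that is a subalgebra. We may assume that it contains the $E_g$. Indeed, if $E'_g$ is the component of $E_g$ in the complement, then $\sum_gE_gE'_g\in I+\mathcal N$ conjugates every $E_g'$ to $E_g$. We obtain matrix units $e^i_{hg}\in R_{hg}$, for $g,h\in\Omega_i$, with

$$
E_g=\sum_{i:\,g\in\Omega_i}e^i_{gg},\qquad S_a=\bar S_a+\Xi_a,\qquad \bar S_a=\sum_{i:\,a^\pm\in\Omega_i}\lambda^{(i)}_ae^i_{a^+a^-},\qquad\Xi_a\in\mathcal N .
\tag{11}
$$

Suppose $i\ne j$ and $g\in\Omega_i\cap\Omega_j$. Commutativity of $R_{gg}$ gives $e^j_{gg}Re^i_{gg}=0$. Therefore, for all $X\in R$, $h\in\Omega_j$ and $h'\in\Omega_i$,

$$
e^j_{hh}Xe^i_{h'h'}=e^j_{hg}\big(e^j_{gh}Xe^i_{h'g}\big)e^i_{gh'}=0 .
\tag{12}
$$

Expand $S_w$ by inserting the first sum of Eq. (11) at each visit to a group and by splitting each $S_a$. In every term, each visit carries a label $i$, and some steps are *marked*, namely those where $\Xi_a$ is chosen. By Eq. (12), a term vanishes unless its set of labels $\mathcal L$ has pairwise disjoint supports.

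Fix such a set $\mathcal L$. The label of each visit is then determined by the group visited. The direct sum $\lambda^{\mathcal L}$ of the factors in $\mathcal L$ is a mode, with $\lambda^{\mathcal L}_a=0$ for types that join different supports. Choose a group $b_i$ in each $\Omega_i$. For $g\in\Omega_i$ and $i\in\mathcal L$, define

$$
\sigma_g=e^i_{gb_i},\qquad\pi_g=e^i_{b_ig},
$$

and put $\xi_a=\pi_{a^+}\Xi_a\sigma_{a^-}$. We have $e^i_{gg}=\sigma_g\pi_g$. Also, $\pi_{a^+}\bar S_a\sigma_{a^-}$ equals $\lambda_a^{\mathcal L}e^i_{b_ib_i}$ if both ends of $a$ lie in $\Omega_i$, and it is zero if they lie in different supports. A term with label set $\mathcal L$ is therefore

$$
\Big(\prod_{\text{unmarked}}\lambda^{\mathcal L}_a\Big)\;\sigma_h\Big(\prod_{\text{marked}}\xi_a\Big)\pi_g ,
\tag{13}
$$

with the second product in the order of the walk.

Now contract each $\Omega_i$, $i\in\mathcal L$, to one vertex. When the scalar in Eq. (13) is nonzero, the marked steps form a walk in the contracted graph. The $\xi_a$ define a block on this graph, with spaces $e^i_{b_ib_i}V$. Its products from $i$ to $j$ lie in $R_{b_jb_i}$, so they obey Eq. (9). By Sec. II A, the marked product depends only on the starting vertex and on the vector $m$ that counts the marked steps of each type. Call this product $\xi^m$. The same data determine which labels are visited.

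Set $Q^{\mathcal L,m}_{hg}=\sigma_h\xi^m\pi_g/m!$ if $m$ counts the steps of a contracted walk that goes from the label of $g$ to the label of $h$ and visits all of $\mathcal L$. Set it to zero otherwise. It vanishes for $|m|\ge\dim V$.

By the product rule, the sum of the scalars in Eq. (13) over all markings with count $m$ is $\partial^mw(\lambda^{\mathcal L})/m!$. Summing over $\kappa=(\mathcal L,m)$ proves Eq. (10).

To finish, expand the propagator of Eq. (3) in its coupling terms:

$$
\Phi_{hg}(t,\tau)=\sum_{w:\,g\to h}S_w\otimes\mathcal I_w(t,\tau).
$$

The iterated integrals $\mathcal I_w$ do not depend on the block. For a walk of length $\ell$ they are bounded by $e^{C(t-\tau)}[C(t-\tau)]^\ell/\ell!$. For modes the series thus converges locally uniformly in $\lambda$ and can be differentiated term by term. Equation (10) gives

$$
\Phi_{hg}=\sum_\kappa Q^\kappa_{hg}\otimes\partial^{m_\kappa}\Phi_{hg}(\lambda^\kappa),
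$$

where $\Phi(\lambda)$ is the propagator of the mode $\lambda$. Uniform stability passes from $\tilde A$ to its factors, and hence to each $\lambda^\kappa$. Equation (5) then yields

$$
\mathbf z_h=\sum_{\kappa,g}\big[Q^\kappa_{hg}\otimes\partial^{m_\kappa}P_{hg}(\lambda^\kappa)\big]\mathbf c_g .
\tag{14}
$$

Taking the squared norm and averaging gives Eq. (7). That (b) implies (c) is immediate.

If $\tilde A$ is an orthogonal direct sum of modes, the responses of these modes are orthogonal. The error is then given by

$$
\mathcal E^2=\sum_\kappa\mathcal M(\lambda^\kappa,\mathbf c^\kappa)^2,
\tag{15}
$$

where $\mathbf c^\kappa$ is the projection of the mismatch on mode $\kappa$. This is the form found in Refs. [6,11]. The cross terms in Eq. (7) account for nonorthogonal modes, and the derivatives for couplings that cannot be diagonalized.

## III. Oscillators with the same master functions

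It remains to prove Result 3 and to construct the twins. Their existence gives the implications (c)⇒(b) in Result 1 and (c)⇒(a) in Result 2.

### A. Pulses along a limit cycle

We use the additive equations

$$
\dot{\mathbf x}_{g,i}=\mathbf F_g(\mathbf x_{g,i})+\sum_{a^+=g}\mathbf u_{a,i}+\epsilon\,\delta\mu_{g,i}\,\mathbf k(\mathbf x_{g,i}),\qquad\mathbf x_{g,i}\in\mathbb R^2 .
\tag{16}
$$

Write $\mathbf x=(1+\rho)\mathbf e_r(\vartheta)$, with the usual polar unit vectors $\mathbf e_r,\mathbf e_\vartheta$. We start from the rigid rotation $\mathbf F_g=(1+\rho)\mathbf e_\vartheta$, with $\mathbf H_a=\mathbf k=0$ and synchronous solution $\mathbf x_g=\mathbf e_r(t)$. Translating the coordinates of each group would make the group trajectories distinct without affecting what follows.

For any block, write $\mathbf z=\theta\otimes\mathbf e_\vartheta(t)+r\otimes\mathbf e_r(t)$ with $\theta,r\in V$. Under the rigid rotation, $\theta$ and $r$ are constant.

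We modify the functions on disjoint arcs of the circle. On a given arc, let $\psi(\vartheta)\ge0$ be a smooth bump with $\int\psi=1$, and let $s$ be real. A *pulse* is one of the five modifications below, multiplied by a radial cutoff that equals one near $\rho=0$. We put $T_a=S_a-E_{a^+}$. The vectors $c^\mu\in V$ and $c^a\in V_{a^+}$ are the parameter and row-sum components of the mismatch.

| Pulse | Modification | Eq. (3) on the arc |
|---|---|---|
| 1 | add $s\psi\rho\,\mathbf e_\vartheta$ to every $\mathbf F_g$ | $\dot\theta=s\psi r,\ \dot r=0$ |
| 2 | add $s\psi\rho\,\mathbf e_r$ to one $\mathbf F_g$ | $\dot\theta=0,\ \dot r=s\psi E_gr$ |
| 3 | add $s\psi\rho\,\mathbf e_r$ to one $\mathbf H_a$ | $\dot\theta=0,\ \dot r=s\psi S_ar$ |
| 4 | add $s(\psi'\mathbf e_r-\psi\mathbf e_\vartheta)$ to $\mathbf H_a$ and subtract it from $\mathbf F_{a^+}$ | $\dot\theta=-s\psi c^a,\ \dot r=s(\psi+\psi'')T_a\theta+s\psi'c^a$ |
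| 5 | add $\psi\,\mathbf e_r$ to $\mathbf k$ | $\dot\theta=0,\ \dot r=\psi c^\mu$ |

No pulse changes the synchronous solution. The entry for pulse 4 follows from $(\psi'\mathbf e_r-\psi\mathbf e_\vartheta)'=(\psi+\psi'')\mathbf e_r$. With $\Psi(t)=\int^t\psi$ we have $\int(\psi+\psi'')\Psi=1/2$, so this pulse acts by

$$
\theta\mapsto\theta-sc^a,\qquad r\mapsto r+sT_a\theta-\tfrac12s^2T_ac^a .
$$

Each of pulses 1–4 is undone exactly, mismatch terms included, by the same pulse with $-s$.

A *word* is a finite sequence of such pulses. Any word fits on any arc, and its inverse is the reversed word with opposite amplitudes. We describe the action on $(\theta,r)$ with the matrices

$$
U(p)=\begin{pmatrix}I&p\\0&I\end{pmatrix},\qquad L(q)=\begin{pmatrix}I&0\\q&I\end{pmatrix},\qquad\Delta(u)=\begin{pmatrix}I&0\\0&u\end{pmatrix}.
$$

Pulses 1–3 act as $U(sI)$, $\Delta(e^{sE_g})$ and $\Delta(e^{sS_a})$. The linear part of pulse 4 is $L(sT_a)$.

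Let $\mathcal P$ be the real span of all finite products $u$ of the exponentials $e^{sE_g}$ and $e^{sS_a}$. An element $p\in\mathcal P$ assigns an operator $p(S)$ to every block $S$. The algebra $\mathcal P$ contains $E_g=(e^{E_g}-I)/(e-1)$. On a given real block, its values form a finite-dimensional space, which is closed and so contains the derivative $S_a$ of $e^{sS_a}$ at $s=0$. Hence these values are exactly the real algebra generated by the $E_g$ and $S_a$.

We have

$$
\Delta(u)^{-1}U(sI)\Delta(u)=U(su),\qquad\Delta(u)L(sT_a)\Delta(u)^{-1}=L(suT_a).
$$

Multiplying such words gives two properties, in which one word works for all blocks at once.

(i) For every $p\in\mathcal P$, some word in pulses 1–3 acts as $U(p)$.

(ii) For every $q\in\sum_a\mathcal PT_a$, some word has linear part $L(q)$.

### B. Prescribed exponents

To prove Result 3, put $\gamma_i=e^{2\pi\Lambda_i}$ and choose $0<\alpha<\min(1,\gamma_1^2,\dots,\gamma_k^2)$. Strong connectivity implies that the real algebra of $S^\parallel$ consists of all $G\times G$ matrices. By Wedderburn's theorem there are real combinations $p_0,q$ of walk products with the values

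$$
\begin{aligned}
q(S^{(i)})&=I, & p_0(S^{(i)})&=p_iI,\quad p_i=\gamma_i+\alpha/\gamma_i-1-\alpha,\\
q(S^\parallel)&=I-\mathbf 1\mathbf 1^T/G, & p_0(S^\parallel)&=-(1+\alpha)I .
\end{aligned}
\tag{17}
$$

Write $q=\sum_wq_wS_w$. Since $q(S^\parallel)\mathbf 1=0$, the coefficients of the walks ending at any one group add up to zero. Thus $q=\sum_wq_w(S_w-E_{w^+})$, where $w^+$ is the end of $w$. Each difference telescopes:

$$
S_w-E_{w^+}=\sum_{j=1}^\ell S_{a_\ell}\cdots S_{a_{j+1}}T_{a_j}.
$$

Replace $p_0$, and the coefficient of each $T_a$, by elements of $\mathcal P$ with the same values on $S^\parallel\oplus\bigoplus_iS^{(i)}$. Equation (17) is preserved, and (i) and (ii) give a word with linear part

$$
M=\Delta(\alpha I)\,U(p_0)\,L(q).
$$

On $S^{(i)}$ this is the identity tensored with

$$
M_i=\begin{pmatrix}1+p_i&p_i\\ \alpha&\alpha\end{pmatrix},
$$

whose eigenvalues are $\gamma_i$ and $\alpha/\gamma_i<\gamma_i$. The period is $2\pi$, so $\Lambda(S^{(i)})=\Lambda_i$.

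On $S^\parallel$ the multipliers are $1$ and $\alpha$ along $\mathbf 1$, and $\pm\mathrm i\sqrt\alpha$ on its orthogonal complement. The cycle is therefore hyperbolic and attracting for Eq. (2), and the model is planar.

In the last statement of Result 3, sufficiency is Eq. (4). For necessity, prescribe the exponent $-1$ on the real factors of the first network and $+1$ on a real factor that only the second has.

### C. Twins with opposite stability

Call a word *$d$-silent* if it returns $(\theta,r)$ unchanged for every block of size at most $d$ and every mismatch. An arc without pulses is also $d$-silent.

*Two models that differ only in the order of consecutive $d$-silent words are $d$-twins.* Here words are moved by rotating their arcs rigidly. To see this, take a block of size at most $d$. The two models have the same affine period map. They thus have the same multipliers and, if the block is stable, the same periodic response outside the silent words.

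Every silent word is entered with the same $(\theta,r)$, whatever the order. Inside it, $(\theta,r)$ is the same function of the elapsed time. The responses of the two models therefore differ by a rearrangement of time intervals, which is the same for all these blocks and mismatches. Inner products of responses depend only on $(\theta,r)$, so the averages (5) and (6) agree. Since $S^\parallel$ has size one, both models are planar if one of them is.

Suppose now that $\tilde A$ has a factor $S'$ whose dimension at some group $g$ exceeds $d$. Let $S^{(1)},\dots,S^{(k)}$ be the distinct real factors of $\tilde A$, with $S'$ a factor of the complexification of $S^{(1)}$. Take $M$ and $q$ from Sec. III B with all $\Lambda_i=-1$.

The Amitsur–Levitzki theorem [25] states that the multilinear polynomial

$$
\sum_{\omega}\operatorname{sgn}(\omega)\,X_{\omega(1)}\cdots X_{\omega(2d)},
$$

summed over permutations $\omega$, vanishes identically on $n\times n$ matrices if and only if $n\le d$. With arguments in $E_g\mathcal PE_g$, it vanishes on every block of size at most $d$. By Burnside's theorem and multilinearity, some choice of these arguments makes it nonzero on $S'$, and hence on $S^{(1)}$.

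The elements of $\mathcal P$ that vanish on all blocks of size at most $d$ form a two-sided ideal. Its image in the simple algebra of $S^{(1)}$ is nonzero, and so is the whole algebra. The ideal therefore contains an element $p$ with $p(S^{(1)})=I$.

For real $\beta$, let $W_1$ be the word $U(\beta p)$ given by (i). Let $W_2$ be its conjugate by the word for $L(q)$. Both words and their inverses are $d$-silent. Consider the two models consisting of a pulse 5 followed by

$$
M\,W_2^{-1}W_2\,W_1^{-1}W_1\qquad\text{or}\qquad M\,W_2^{-1}W_1^{-1}\,W_2W_1 ,
\tag{18}
$$

read from right to left. They are planar $d$-twins, and the first has $\Lambda(\tilde A)=-1$.

On $S^{(1)}$, the linear part of $W_j^{\pm1}$ is the identity tensored with $I\pm\beta Z_j$, where

$$
Z_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad Z_2=\begin{pmatrix}-1&1\\-1&1\end{pmatrix}.
$$

The trace of the $2\times2$ period matrix of the second model is a polynomial in $\beta$ with leading term

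$$
\beta^4\operatorname{tr}\big[M_1(Z_2Z_1)^2\big]=2\alpha\beta^4 .
$$

Its spectral radius, and with it $\Lambda(\tilde A)$, tends to infinity with $\beta$. This completes the proof of Result 1.

### D. Twins with different errors

Suppose that $\tilde A_w\ne\tilde A_{w'}$ for two rearrangements. For each type choose $p_a\in E_{a^+}\mathcal PE_{a^-}$ with $p_a(\tilde A)=\tilde A_a$. Let $p$ be the product of the $p_a$ along $w$ minus their product along $w'$. On a mode each $p_a$ is a number, so $p$ vanishes on all modes. The word $W=U(\beta p)$ is thus $1$-silent, although $p(\tilde A)\ne0$.

Choose a real vector $c\in V$ with $p(\tilde A)c\ne0$, and take $\delta\mu=c$ and $\delta A_a=0$. Let $M$ be the word of Sec. III B with exponent $-1$ on all real factors of $\tilde A$.

On the first half of the circle, place $n$ copies of $M$ followed by a pulse 5. On the second half, place $W$ and $W^{-1}$ on arcs of length $\eta$, and an idle arc of length $\pi-2\eta$. In the first model the order in time is $W$, $W^{-1}$, idle. In the second it is $W$, idle, $W^{-1}$.

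These models are planar twins. Both have the period matrix $M^n$, so both are stable on the network. Their common periodic response at $t=\pi$ is

$$
v=(v_\theta,v_r)=(I-M^n)^{-1}(0,c).
$$

Since $M^n\to0$ on $\tilde A$, we can fix $n$ so that $p(\tilde A)v_r\ne0$.

The words $W^{\pm1}$ contain only pulses 1–3. Shortening their arcs only reparametrizes the path of $(\theta,r)$, so their contribution to the mean square vanishes as $\eta\to0$. In this limit the two errors satisfy

$$
2\pi\mathcal E_1^2\to C_0+\pi\big(\|v_\theta\|^2+\|v_r\|^2\big),\qquad
2\pi\mathcal E_2^2\to C_0+\pi\big(\|v_\theta+\beta p(\tilde A)v_r\|^2+\|v_r\|^2\big).
$$

The constant $C_0$ comes from the first half of the circle and does not depend on $\beta$. Taking $\beta$ large and then $\eta$ small makes $\mathcal E_2/\mathcal E_1$ arbitrarily large. This completes the proof of Result 2.

## IV. Connections inside the groups

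We now specialize to two groups, as in Refs. [2,11]. The matrix $A$ carries signals from group 2 to group 1, and $B$ from group 1 to group 2. The matrices $C$ and $D$ act inside groups 1 and 2. By the Cayley–Hamilton theorem, the exponent $k$ below can be restricted to $0\le k\le\max(N_1,N_2)-2$.

**Stability.** *The master stability function decides stability for all models if and only if each of the families*

$$
\{\tilde C,\ \tilde A\tilde D^k\tilde B:k\ge0\},\qquad\{\tilde D,\ \tilde B\tilde C^k\tilde A:k\ge0\}
\tag{19}
$$

*is simultaneously triangularizable over $\mathbb C$.*

These families generate $R_{11}$ and $R_{22}$ as algebras with identity, so triangularizability gives Eq. (8). Conversely, if all factors are modes, a finest block triangularization restricts to a triangularization in each group.

**Error.** *The master functions determine the error for all models if and only if*

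$$
[\tilde C,\tilde A\tilde D^k\tilde B]=0,\qquad[\tilde D,\tilde B\tilde C^k\tilde A]=0\qquad\text{for all }k\ge0 .
\tag{20}
$$

These relations are instances of property (a) in Result 2. Conversely, the first relation lets us move every $\tilde C$ in a walk product to the first stay in group 1. The second then lets us move every $\tilde D$ to the first stay in group 2. The outcome depends only on the starting group and on the number of steps of each type.

Equation (20) holds trivially when there are no intragroup connections. The error formula thus covers all bipartite networks, without the reciprocity assumption $B\propto A^T$ of Ref. [11] and without diagonalizability.

The intragroup class of Ref. [11] has $C=C'+\mathbf 1\mathbf v^T$ and $D=D'+\mathbf 1\mathbf w^T$, where $C'A=AD'$ and $D'B=BC'$ as in Ref. [3]. The rank-one terms have no transverse part. Hence $\tilde C\tilde A=\tilde A\tilde D$ and $\tilde D\tilde B=\tilde B\tilde C$, and Eq. (20) follows.

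**Undirected networks.** *If $C$ and $D$ are symmetric and $B=(N_2/N_1)A^T$, both classes are characterized by*

$$
[C,AA^T]=0,\qquad[D,A^TA]=0,\qquad[C,ADA^T]=0,
\tag{21}
$$

*and the error is then given by Eq. (15).*

In this case the algebra is closed under adjoints. The full space is therefore the orthogonal sum of $S^\parallel$ and the transverse factors. If these are modes, Eqs. (15), (20) and (21) hold.

Conversely, assume Eq. (21). The operator $AA^T\oplus A^TA$ commutes with all the generators, so it is a scalar $s^2$ on each factor. If $s=0$, the factor is an eigenline of $C$ or of $D$. Otherwise, take a common eigenvector $v$ of $C$ and $ADA^T$ in the factor. Then $DA^Tv=s^{-2}A^T(ADA^T)v$ is proportional to $A^Tv$. The vectors $v$ and $A^Tv$ span an invariant subspace, which must be the whole factor. In both cases the factor is a mode.

### Examples

Three networks with $N_1=N_2=3$ and $A=B=I$ show that the classes are distinct. We write a mode of full support as $(\lambda_A,\lambda_B,\lambda_C,\lambda_D)$ and use the differences from node 1 as transverse coordinates.

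(I) Take

$$
C=\begin{pmatrix}1&0&0\\1&0&0\\0&1&0\end{pmatrix},\qquad D=\tfrac13\mathbf 1\mathbf 1^T,\qquad\text{so that}\qquad\tilde C=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad\tilde D=0 .
$$

Since $\tilde C\tilde A\ne\tilde A\tilde D$, this network lies outside the class of Ref. [11]. It satisfies Eq. (20), and Eq. (14) reads

$$
\mathbf z_h=\sum_g\big[I\otimes P_{hg}+\tilde C\otimes\partial_{\lambda_C}P_{hg}\big]\mathbf c_g ,
$$

evaluated at the mode $(1,1,0,0)$.

(II) Keep $C$ and take

$$
D=\begin{pmatrix}1&0&0\\1&0&0\\1/2&0&1/2\end{pmatrix},\qquad\text{so that}\qquad\tilde D=\begin{pmatrix}0&0\\0&1/2\end{pmatrix}.
$$

The families (19) are triangular, and stability is decided by the modes $(1,1,0,0)$ and $(1,1,0,1/2)$. However, $[\tilde C,\tilde D]\ne0$. The master functions do not determine the error, even up to a constant factor.

(III) Let $C$ exchange nodes 1 and 2, and let $D$ exchange nodes 2 and 3, each fixing the remaining node. The products $C(ADB)C(ADB)$ and $C^2(ADB)^2$ come from rearrangements, but their traces are $0$ and $3$. On this undirected network of six nodes, two models with the same master stability function can have opposite stability.

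## V. Conclusions

We have characterized the networks on which the master stability approach describes group synchronization. Stability is determined exactly when traces along closed walks are independent of the order of the steps. The error caused by mismatches in the parameters and couplings is determined exactly when the transverse products are independent of that order, and it is then given by Eq. (7). This extends the mismatch analysis of Ref. [11] to any number of groups, to directed couplings and to intragroup connections, and shows that it cannot be extended to a larger class of networks.

The results also show that block triangularization is optimal in a dynamical sense. If a network has a factor of size larger than $d$, the exponents and errors of all blocks of size at most $d$ do not suffice to decide its stability.

The scope has two limits. For chaotic synchronous motion, Eq. (7) concerns the first-order equation (3) and requires uniform stability; we have established the nonlinear estimate only for hyperbolic cycles. The necessity statements concern predictions valid for all models, so a particular family of oscillators may still admit further reductions.
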